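\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dlangle}{\langle\!\langle}
\newcommand{\drangle}{\rangle\!\rangle}
\newcommand{\sign}{\mathrm{sign}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{\bf Self-Avoiding Walk Bounds and the Overlap\\ Renormalization Group for Spin Glasses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The renormalization group of Parisi, Petronzio and Rosati applies a majority rule to the overlap of two replicas, and assumes that the result is again the overlap measure of a spin glass. This assumption is shown to be false for every block size and every dimension $d\ge3$. The flow is controlled instead by a new inequality: on any graph, at any temperature and in any field, the mean square correlation for independent symmetric couplings is bounded by a sum over self-avoiding walks with bond weight $E\tanh^2\beta J$. The inequality extends to point-to-set correlations and to disorder with Wilson loop terms.

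Wherever the sum converges exponentially, the block overlaps flow to the infinite temperature fixed point. For the $\pm1$ Edwards--Anderson model in $d=4$ this gives $T_c\le2.48$, against an earlier rigorous bound of about $3.8$ and a Monte Carlo value of about $2.0$. As $d\to\infty$ the threshold is sharp.
\end{abstract}

\bigskip

Parisi, Petronzio and Rosati~\cite{PPR} proposed a renormalization group (RG) for spin glasses (SG) in which the overlap field is blocked, and the effect is absorbed into Wilson loop terms of the disorder distribution. That this can be done is their Ansatz. Monte Carlo matching based on it gave estimates of $T_c$ and $\nu$ in $d=4$, and a qualitative flow diagram. Later schemes of this kind are also numerical or approximate~\cite{Frustration,APR,Bachtis}.

Even the extent of the paramagnetic phase is poorly known at a rigorous level. Cluster representations give uniqueness of the Gibbs state somewhat below the Curie point of the ferromagnet~\cite{Newman,DSG}. Fr\"ohlich and Zegarlinski~\cite{FZ} used the cancellations due to random signs to prove mean square decay of correlations at sufficiently high temperature. The best explicit result we know is due to Pei~\cite{Pei}: for $\pm1$ and Gaussian couplings the SG susceptibility is bounded up to $\beta\sqrt{2d}\simeq0.741$. The mean field value is $1$. Recent work identifies the free energy and the local overlaps as $d\to\infty$~\cite{MMP,ALMP}, but does not control arbitrarily large distances at fixed $d$.

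Here we disprove the Ansatz, and then obtain part of the flow diagram without it. The main tool is a SG analogue of Fisher's self-avoiding walk (SAW) bound for ferromagnets~\cite{Fisher}. It shows in particular that the Bethe lattice temperature~\cite{Thouless}, given by $(2d-1)E\tanh^2\beta J=1$, is an upper bound on $T_c$ in every dimension.

\section{The model}

Let $\Lambda$ be a finite simple graph, with graph distance $|x-y|$. The main example is the torus of side $L\ge3$ in $d$ dimensions. Ising spins interact through
\begin{equation}
H=-\sum_{\langle x,y\rangle}J_{xy}\sigma_x\sigma_y-\sum_xh_x\sigma_x ,
\end{equation}
where the fields $h_x$ are arbitrary and non-random. We write $\langle\cdot\rangle$ for the thermal average at $\beta=1/T$, and $E$ for the disorder average. Two classes of gauge invariant disorder are considered. In each we attach a weight $w_e$ to every bond $e$.

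\medskip\noindent
(I) The $J_e$ are independent and symmetric. This includes the $\pm1$ and the Gaussian Edwards--Anderson (E--A) models. We set
\begin{equation}
\alpha=0,\qquad w_e=E\tanh^2\beta J_e .
\end{equation}
(II) The $J_e=\pm1$ have distribution $\rho_K\propto\exp(\sum_iK_iW_i)$, where each $W_i$ is the product of the couplings along a loop that visits no site twice. We assume and set
\begin{equation}
\alpha=\max_e\sum_{i:\,W_i\ni e}\tanh|K_i|<1,\qquad
w_e=\frac{\tanh^2\beta}{1-\alpha}.
\end{equation}
For the plaquette coupling $K_3$ of~\cite{PPR} one has $\alpha=(2d-2)\tanh|K_3|$.

\medskip
The site overlap of two replicas with the same disorder is $q_x=\sigma^{(1)}_x\sigma^{(2)}_x$. Its disorder averaged law is $\mu$, with expectation $\dlangle\cdot\drangle=E\langle\cdot\rangle$. For a set $U$ of sites, $\sigma_U$ and $q_U$ denote products over $U$. The correlation function and the SG susceptibility are
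\begin{equation}
C(x,y)=E\big(\langle\sigma_x\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle\big)^2,
\qquad \chi=\sum_yC(0,y).
\end{equation}
In zero field $C(x,y)=\dlangle q_xq_y\drangle$. We define $T_c$ as the supremum of the temperatures at which the zero field $\chi$ is unbounded in $L$, and as $0$ if there are none.

The transformation $R_l$ of~\cite{PPR} divides the torus into cubes $B$ of side $l$, and maps $\mu$ to the law of the block overlaps
\begin{equation}
q'_B=\sign\Big(\sum_{x\in B}q_x\Big).
\end{equation}
We break ties by independent fair coins.

\section{RG \& positivity}

The Ansatz states that $R_l\mu$ is the overlap measure of the same Hamiltonian with new parameters $K$. But every overlap measure satisfies
\begin{equation}
\dlangle q_U\drangle=E\langle\sigma_U\rangle^2\ge0 ,
\label{positivity}
\end{equation}
whatever the interactions and their distribution. The majority rule destroys this property.

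\begin{theorem}\label{th:ansatz}
Consider the $\pm1$ E--A model in zero field, with $d\ge3$ and $l\ge2$, on a torus with at least four blocks per side. Let $B_0=\{0,\dots,l-1\}^d$, and let $B_1,B_2,B_3$ be its translates by $l(e_1-e_2)$, $l(e_2-e_3)$, $l(e_3-e_1)$, where the $e_i$ are unit vectors. Then, as $t=\tanh\beta\to0$,
\begin{equation}
\dlangle q'_{B_0}q'_{B_1}q'_{B_2}q'_{B_3}\drangle=-c\,t^{12}+O(t^{13}),
\qquad c=c(d,l)>0.
\label{negative}
\end{equation}
Hence for small $\beta>0$ the measure $R_l\mu$ is not the overlap measure of any random Ising system, even one with long range and many-spin interactions.
\end{theorem}

\begin{proof}
Averaging over the coins amounts to setting $\sign(0)=0$. The majority is then odd and symmetric, so that
\[
\sign\Big(\sum_{x\in B}q_x\Big)=\sum_{U\subset B,\ |U|\ \mathrm{odd}}m_{|U|}\,q_U .
\]
Here $m_k$ is the mean of the left side times $k$ distinct $q$'s, for independent fair signs. Clearly $m_1>0$. Let $\pi(j)$ be the probability that $l^d-3$ fair signs add up to $j$. Summing first over three signs,
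\[
m_3=\frac18\sum_j\pi(j)\big[\sign(j+3)-3\,\sign(j+1)+3\,\sign(j-1)-\sign(j-3)\big].
\]
This equals $[\pi(2)-\pi(0)]/2$ for odd $l$ and $[\pi(3)-\pi(1)]/4$ for even $l$. In both cases $m_3<0$.

The left side of (\ref{negative}) is
\[
\sum_U E\langle\sigma_U\rangle^2\prod_{i=0}^3m_{|U\cap B_i|},
\]
where $U$ runs over the subsets of the four blocks that meet each in an odd number of sites. For a set $F$ of bonds, let $\partial F$ be its set of sites of odd degree and $J_F$ the product of its couplings. The high temperature expansion reads
\[
\langle\sigma_U\rangle=\sum_{\partial F=U}t^{|F|}J_F\Big/\sum_{\partial F=\emptyset}t^{|F|}J_F .
\]
If $\partial F=U$, then $F$ contains bond-disjoint paths that pair the sites of $U$. By parity, each block is joined by such a path to a different block.

The outer blocks $B_1,B_2,B_3$ are at distance $2$ from $B_0$ and $l+3$ from each other. If a path joins two of them, the third needs another path, and $|F|\ge l+5\ge7$. Otherwise all three are joined to $B_0$, and $|F|\ge6$. Equality holds only if $F$ consists of three paths of length two, one from $B_0$ to each outer block.

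There are $2l^{d-2}$ choices for each of these paths. They start on the three disjoint faces
\[
\{x_1=l-1,\,x_2=0\},\quad\{x_2=l-1,\,x_3=0\},\quad\{x_3=l-1,\,x_1=0\}
\]
of $B_0$, and have no site in common. Thus $U$ has three sites in $B_0$ and one in each outer block. Since the $J_F$ are orthonormal, (\ref{negative}) follows with $c=8\,l^{3d-6}m_1^3|m_3|$. A negative value is incompatible with (\ref{positivity}).
\end{proof}

The theorem does not prevent the use of the Ansatz as an approximation, and it does not cover the renormalized lattice of side two used in the simulations of~\cite{PPR}. It does show that the exact map $K\mapsto R_lK$ postulated there does not exist. We therefore study the measures $R_l\mu$ directly.

\section{SG \& SAW}

For a site $v$ and a set $A$ of sites, define
\begin{equation}
G(v,A)=\sum_{\gamma:\,v\to A}\ \prod_{e\in\gamma}w_e .
\end{equation}
The sum is over the self-avoiding walks that start at $v$ and end at their first visit to $A$. If $v\in A$, then $G=1$.

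\begin{theorem}\label{th:saw}
Let the disorder be of class (I) or (II), on any finite graph, with any $\beta$ and any fields. Let $\eta$ be a non-random spin configuration on a set $S$ disjoint from $A\cup\{v\}$. Let $P^\pm$ be the thermal law of the spins in $A$, given $\eta$ and $\sigma_v=\pm1$. Then, for every non-random function $f$ of these spins with values in $[-1,1]$,
\begin{align}
\tfrac14\,E\,(P^+f-P^-f)^2&\le G(v,A),\label{linear}\\
\tfrac12\,E\,\big\|\sqrt{P^+}-\sqrt{P^-}\big\|_2^2&\le G(v,A),\label{hellinger}
\end{align}
where $Pf$ is the mean of $f$ under $P$. In particular
\begin{equation}
C(x,y)\le\sum_{\gamma:\,x\to y}\ \prod_{e\in\gamma}w_e .
\label{twopoint}
\end{equation}
\end{theorem}

For class (I) on a tree in zero field, (\ref{twopoint}) is an equality, so the weights cannot be lowered.

The proof freezes one spin after another. Recursions over frozen spins appear in Weitz's SAW tree~\cite{Weitz}, which for arbitrary signs gives the weight $|\tanh\beta J|$, and in the analysis of the Sherrington--Kirkpatrick model for $\beta^2<\log2$ by Adhikari, Brennecke, von Soosten and Yau~\cite{ABSY}. The signs around one site are averaged in~\cite{FZ,Pei}. Bounds with the weight $\tanh^2$ are known on the Nishimori line~\cite{AB,PW}, where they rest on a Bayesian structure that symmetric disorder lacks. The point here is that reversing a frozen spin is the same as reversing its bonds. A Poincar\'e inequality reduces this to reversals of single bonds, and each of these is controlled by the reversal of a frozen neighbour.

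We begin with a single bond.

\begin{lemma}\label{lem:bond}
Let $u$ be real, $k\ge0$, and $p_\pm=\frac12[1+\tanh(u\pm k)]$. Then $0\le p_+-p_-\le\tanh k$. Moreover, for $a,b\ge0$ and $Q_\pm=p_\pm a+(1-p_\pm)b$,
\[
\big|\sqrt{Q_+}-\sqrt{Q_-}\big|\le\tanh k\;\big|\sqrt a-\sqrt b\big| .
\]
\end{lemma}

\begin{proof}
Set
\[
r_\pm=\sqrt{p_\pm(1-p_\mp)}=\frac{e^{\pm k}}{2\sqrt{\cosh^2k+\sinh^2u}} .
\]
Then $0\le r_+-r_-\le\tanh k$, $\;r_++r_-\le1$ and $p_+-p_-=r_+^2-r_-^2$. This gives the first claim. The Cauchy--Schwarz inequality with the unit vector $(\sqrt{1-p_\mp},\sqrt{p_\mp})$ gives $\sqrt{Q_\pm}\ge r_\pm\sqrt a+r_\mp\sqrt b$. Hence, unless $a=b=0$,
\[
\frac{|Q_+-Q_-|}{\sqrt{Q_+}+\sqrt{Q_-}}
\le\frac{(r_+^2-r_-^2)\,|a-b|}{(r_++r_-)(\sqrt a+\sqrt b)}
=(r_+-r_-)\,\big|\sqrt a-\sqrt b\big| .\qedhere
\]
\end{proof}

Next consider the $z$ bonds at a site $v$. Write $J_e=\tau_e|J_e|$, with a fair sign $\tau_e$ if $J_e=0$. Let $\tau$ be the vector of these $z$ signs, and let $E_v$ be the expectation given all the moduli and all the other signs. Put $\nabla_eg=g|_{\tau_e=1}-g|_{\tau_e=-1}$.

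\begin{lemma}\label{lem:site}
For every function $g$ with values in a Euclidean space,
\[
E_v\|g(\tau)-g(-\tau)\|^2\le\frac1{1-\alpha}\sum_{e\ni v}E_v\|\nabla_eg\|^2 .
\]
\end{lemma}

For independent signs this is Enflo's inequality~\cite{Enflo}. The general case uses the known fact that Dobrushin's condition implies a spectral gap~\cite{Wu}. We include the argument.

\begin{proof}
It suffices to treat real $g$. By gauge invariance, $\tau$ and $-\tau$ have the same conditional law. So the left side is at most $4\,\mathrm{Var}_v(g)$.

Let $c_{ej}$ be the largest change in the conditional probability of $\tau_e=1$ caused by reversing $\tau_j$. It vanishes in class (I). In class (II), Lemma~\ref{lem:bond} and the subadditivity of $\tanh$ give $c_{ej}\le\sum_{i:\,W_i\ni e,j}\tanh|K_i|$. A loop through $e$ contains exactly one other bond at $v$, so $\sum_{j\ne e}c_{ej}\le\alpha$, the sum being over bonds at $v$.

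Let $\Pi_e$ be the conditional average over $\tau_e$, and let $o_j(g)=\max|\nabla_jg|$. Then
\[
o_e(\Pi_eg)=0,\qquad o_j(\Pi_eg)\le o_j(g)+c_{ej}\,o_e(g)\quad(j\ne e).
\]
Let $\psi$ be a non-constant eigenfunction of the self-adjoint operator $\mathcal L=\sum_e(1-\Pi_e)$, with eigenvalue $\theta$. Then $\sum_e\Pi_e\psi=(z-\theta)\psi$, and summing the last display over $e$ and $j$ gives $z-\theta\le z-1+\alpha$. Thus $\theta\ge1-\alpha$, and
\[
(1-\alpha)\mathrm{Var}_v(g)\le E_v[g\,\mathcal Lg]=\sum_eE_v(g-\Pi_eg)^2\le\frac14\sum_eE_v(\nabla_eg)^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:saw}]
Condition on the moduli $|J_e|$, and put $t_e=\tanh\beta|J_e|$. Let $\Phi(P)=Pf/2$ in the case of (\ref{linear}), and $\Phi(P)=\sqrt{P/2}$ in the case of (\ref{hellinger}). Showing the frozen spins as superscripts, define
\[
D(v,\eta)=E\,\big\|\Phi(P^{\eta,v+})-\Phi(P^{\eta,v-})\big\|^2 .
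\]
In both cases $D\le1$. This settles the case $v\in A$.

Let $v\notin A$, and regard $g=\Phi(P^{\eta,v+})$ as a function of the signs $\tau$ at $v$. The frozen spin $\sigma_v$ enters the law of the other spins only through the products $J_{vy}\sigma_v$. Therefore $\Phi(P^{\eta,v-})=g(-\tau)$, and Lemma~\ref{lem:site} gives
\[
D(v,\eta)\le\frac1{1-\alpha}\sum_{y\sim v}E\|\nabla_{vy}\,g\|^2 .
\]
If $y\in S$, both ends of the bond are frozen, and $\nabla_{vy}\,g=0$. If $y\notin S$, decompose according to $\sigma_y$:
\[
P^{\eta,v+}=p\,P^{\eta,v+,y+}+(1-p)\,P^{\eta,v+,y-},\qquad
p=\tfrac12[1+\tanh(u+\beta J_{vy})].
\]
Neither $u$ nor the two laws on the right depend on $J_{vy}$. For either choice of $\Phi$, Lemma~\ref{lem:bond} then gives, in every sample,
\[
\|\nabla_{vy}\,g\|\le t_{vy}\,\big\|\Phi(P^{\eta,v+,y+})-\Phi(P^{\eta,v+,y-})\big\| .
\]
We have obtained the closed recursion
\begin{equation}
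D(v,\eta)\le\sum_{y\sim v,\ y\notin S}\frac{t_{vy}^2}{1-\alpha}\;D\big(y,(\eta,v+)\big).
\label{recursion}
\end{equation}
The new frozen configuration $(\eta,v+)$ is again non-random, so (\ref{recursion}) can be iterated. Visited sites stay frozen, hence every branch is a self-avoiding walk. A branch either runs out of neighbours and contributes zero, or reaches $A$, where we use $D\le1$. The bonds of a walk are distinct, so the average over the moduli factorizes into $\prod w_e$. This proves (\ref{linear}) and (\ref{hellinger}).

Finally take $S=\emptyset$, $v=x$, $A=\{y\}$ and $f=\sigma_y$. The thermal covariance of $\sigma_x$ and $\sigma_y$ equals $\frac12(1-\langle\sigma_x\rangle^2)(P^+f-P^-f)$, which gives (\ref{twopoint}).
\end{proof}

From now on $\Lambda$ is a torus or a subgraph of $\Z^d$. Let $c_n$ be the number of $n$-step self-avoiding walks from the origin of $\Z^d$, and let $\lambda_d=\lim c_n^{1/n}\le2d-1$ be the connective constant. Our condition is
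\begin{equation}
w_e\le w\ \text{ for all }e,\qquad \lambda_d\,w<1 .
\label{condition}
\end{equation}
Under it, $\Delta(r)=\sum_{n\ge r}c_nw^n$ decays exponentially. Self-avoiding walks on a torus lift to distinct self-avoiding walks on $\Z^d$. So, uniformly in the volume,
\begin{equation}
\sum_{y:\,|y-x|\ge r}C(x,y)\le\Delta(r).
\label{decay}
\end{equation}
Since $\|P-Q\|_1\le2\|\sqrt P-\sqrt Q\|_2$, we also have
\begin{equation}
E\|P^+-P^-\|_1\le\sqrt{8\Delta(r)}\qquad\text{if }\mathrm{dist}(v,A)\ge r .
\label{tv}
\end{equation}

For two sets $U,A$ at distance at least $r\ge1$, let $\delta(U,A)$ be the $\ell^1$ distance between the joint thermal law of their spins and the product of the two marginals. It is at most $\max\|P^\eta-P^{\eta'}\|_1$ over configurations $\eta,\eta'$ on $U$. This maximum is at most the sum over the $|U|2^{|U|-1}$ pairs that differ at one site. Hence
\begin{equation}
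E\,\delta(U,A)\le|U|\,2^{|U|-1}\sqrt{8\Delta(r)},
\label{mixing}
\end{equation}
whatever the size of $A$. For two replicas the $\ell^1$ distance is at most doubled. So the thermal covariance of a function of the overlaps in $U$ and a function of those in $A$, both of modulus at most one, is at most $2\delta(U,A)$ in modulus. These functions may depend on $J$.

\section{Finite-size RG flow}

The finite-size scheme of~\cite{PPR} performs one RG step with $l=L/2$ and lets $L$ grow. The next theorem includes this case.

\begin{theorem}\label{th:flow}
Let the disorder be of class (I) or (II), on a torus in zero field, and assume (\ref{condition}). For any fixed number $k$ of distinct blocks, the law of $(q'_{B_1},\dots,q'_{B_k})$ tends to the uniform law as $l\to\infty$, uniformly in $L$. That is, $R_l\mu$ tends to the infinite temperature fixed point.
\end{theorem}

\begin{proof}
We prove a central limit theorem by Stein's method for characteristic functions, as in Bolthausen~\cite{Bolthausen}. Put $n=l^d$ and
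\[
V_i=\sum_{x,y\in B_i}\langle\sigma_x\sigma_y\rangle^2\ge n,\qquad
S_i=V_i^{-1/2}\sum_{x\in B_i}q_x .
\]
This sample dependent normalization does not change the signs. Fix $u\in\mathbb R^k$ and write $X=\sum_iu_iS_i=\sum_xa_xq_x$. The $a_x$ vanish outside the blocks, and are $O(n^{-1/2})$ uniformly in $J$. Let $r=\lceil\log^2l\rceil$, so that $\Delta(r)$ vanishes faster than any power of $l$. Define
\[
Y_x=\sum_{y:\,|y-x|<r}a_yq_y=O(r^dn^{-1/2}),\qquad
\Theta=\sum_xa_xq_xY_x,\qquad
\varphi(s)=\langle e^{isX}\rangle .
\]
For $0\le s\le1$ we have $e^{isX}=e^{is(X-Y_x)}+isY_xe^{isX}+O(Y_x^2)$. Hence
\[
\varphi'(s)=i\sum_xa_x\langle q_xe^{is(X-Y_x)}\rangle-s\langle\Theta e^{isX}\rangle+O(r^{2d}n^{-1/2}).
\]
Now $\langle q_x\rangle=0$, and $X-Y_x$ involves only the sites of $A_x=\{y:|y-x|\ge r\}$. It follows that $\big|\varphi'(s)+s|u|^2\varphi(s)\big|\le\mathcal E$, where
\[
\mathcal E=2\sum_x|a_x|\,\delta(\{x\},A_x)+\big\langle\,\big|\Theta-|u|^2\big|\,\big\rangle+O(r^{2d}n^{-1/2}).
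\]
Integrating from $\varphi(0)=1$ gives $|\varphi(1)-e^{-|u|^2/2}|\le\mathcal E$.

We show that $E\mathcal E\to0$. By (\ref{mixing}) the first term has mean $O(\sqrt{n\Delta(r)})$. For the second, note that
\[
|u|^2=\sum_i\sum_{x,y\in B_i}a_xa_y\langle q_xq_y\rangle .
\]
This differs from $\langle\Theta\rangle$ by the pairs in one block at distance at least $r$, and by the $O(r^{d+1}l^{d-1})$ pairs in different blocks at distance less than $r$. By (\ref{decay}),
\[
E\,\big|\langle\Theta\rangle-|u|^2\big|=O\big(\Delta(r)+r^{d+1}/l\big).
\]
The thermal variance of $\Theta$ is a sum of covariances of $q_xq_y$ and $q_{x'}q_{y'}$, with coefficients $O(n^{-2})$. There are $O(nr^{3d})$ terms with $|x-x'|<3r$. In the other $O(n^2r^{2d})$ terms the two pairs are at distance at least $r$, and (\ref{mixing}) applies. Thus
\[
E\big(\langle\Theta^2\rangle-\langle\Theta\rangle^2\big)=O\big(r^{3d}/n+r^{2d}\sqrt{\Delta(r)}\big).
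\]
All these bounds vanish uniformly in $L$.

Therefore $\dlangle e^{iu\cdot S}\drangle\to e^{-|u|^2/2}$, and $S$ converges in law to a standard Gaussian vector. The probability of a tie tends to zero, and that of each orthant to $2^{-k}$.
\end{proof}

\section{Results for the critical temperature}

Condition (\ref{condition}) also excludes the other usual signs of a transition.

\begin{theorem}\label{th:phase}
Consider i.i.d.\ symmetric couplings on $\Z^d$ in any uniform field $h$, with
\[
\lambda_d\,E\tanh^2\beta J<1 .
\]
\begin{enumerate}
\item $C(x,y)$ decays exponentially and $\chi\le\Delta(0)$, uniformly in the volume.
\item For any non-random sequence of free, periodic or fixed boundary conditions, the Gibbs measures in $\Lambda_N=[-N,N]^d$ converge almost surely. The limit does not depend on the sequence, and is a pure state.
\item If $J$ has all moments, the quenched free energy is $C^\infty$ in $(\beta,h)$ in this region.
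\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 is (\ref{decay}).

For part 2, fix $U\subset\Lambda_R$ and $N>R$. Let $P_N$ be the law of the spins in $U$ for the cube $\Lambda_N$ with plus boundary conditions. Let $P$ be their law in any box or torus containing $\Lambda_{N+1}$, with any of the allowed boundary conditions. Freezing the sites of the outer boundary $\partial\Lambda_N$ to $+1$, one at a time, turns $P$ into $P_N$. Before each step the law is a mixture of the corresponding $P^+$ and $P^-$, so it moves by at most $\|P^+-P^-\|_1$. By (\ref{tv}),
\begin{equation}
E\|P-P_N\|_1\le|\partial\Lambda_N|\sqrt{8\Delta(N-R)} .
\label{boundary}
\end{equation}
This is summable in $N$. Taking $P=P_{N+1}$ shows that $P_N$ converges almost surely. Taking other boundary conditions on $\Lambda_{N+1}$ shows that they give the same limit.

Estimate (\ref{mixing}) passes to the limit for finite $A$. Since $\delta(U,A)$ increases with $A$, it also holds for the supremum over finite $A$ at distance at least $r$ from $U$. This supremum decreases with $r$, so it tends to zero almost surely, for every finite $U$. The limit state thus has trivial tail, which means that it is pure.

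For part 3, a derivative of order $k\ge2$ of $\log Z$ in $(\beta,\beta h)$ is a sum of joint thermal cumulants of $k$ terms $J_{xy}\sigma_x\sigma_y$ or $\sigma_x$. If their supports together have diameter $R\ge2k$, they split into two groups $U,A$ at distance at least $R/k-1$. A cumulant is a polynomial in the moments, and vanishes when the two groups are independent. It is therefore bounded by a constant times $\delta(U,A)\prod|J_e|$. By the Cauchy--Schwarz inequality, $\delta\le2$ and (\ref{mixing}), its mean decays exponentially in $R$. So all derivatives of $|\Lambda|^{-1}E\log Z$ are bounded uniformly in the volume, on compact subsets of the region. The Arzel\`a--Ascoli theorem gives the claim.
\end{proof}

Estimate (\ref{boundary}) also makes Theorem~\ref{th:ansatz} uniform in the volume. With $U$ the union of the four blocks and $N=R+13$, it shows that the values of (\ref{negative}) on any two large tori differ by $O(t^{13})$, uniformly in their sides. So the Ansatz fails on an interval of temperatures independent of $L$.

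To obtain numbers we use the rigorous bounds $\lambda_3<4.75$ and $\lambda_4<6.82$~\cite{PT}. For $\pm1$ couplings Theorem~\ref{th:phase} gives $\tanh^2(1/T_c)\ge1/\lambda_d$, with the results listed in table~\ref{table:Tc}. For unit Gaussian couplings it gives in particular $T_c\le\sqrt{\lambda_d}$. In the plane $(T,K_3)$ of the four-dimensional flow diagram of~\cite{PPR}, Theorem~\ref{th:flow} shows that the whole region
\begin{equation}
6.82\,\tanh^2(1/T)+6\tanh|K_3|<1
\end{equation}
flows to the infinite temperature fixed point.

\begin{table}[ht]
\begin{center}
\begin{tabular}{cccc}\hline\hline
$d$ & {\it Earlier bound} & {\it Theorem~\ref{th:phase}} & {\it Monte Carlo}\\ \hline
3 & 3.31 & 2.02 & 1.102(3)\\
4 & 3.82 & 2.48 & 2.03(3)\\ \hline\hline
\end{tabular}
\end{center}
\caption{Upper bounds on $T_c$ for the $\pm1$ E--A model. The earlier bound is $\sqrt{2d}/0.741$, from~\cite{Pei}. The Monte Carlo estimates are quoted from~\cite{Janus,MZ}.}
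\label{table:Tc}
\end{table}

In large dimension both the threshold and the bound on $\chi$ become exact.

\begin{theorem}\label{th:sharp}
Consider the $\pm1$ E--A model in zero field, with $\beta=b/\sqrt{2d}$, $b>0$, on tori of arbitrary sides $L=L(d)\ge3$. Then
\[
\lim_{d\to\infty}\chi=\frac1{1-b^2}\quad(b<1),\qquad
\lim_{d\to\infty}\chi=\infty\quad(b\ge1).
\]
\end{theorem}

\begin{proof}
Since $c_n\le(2d)^n$ and $w\le b^2/2d$, (\ref{twopoint}) gives $\chi\le\sum_{n\ge0}b^{2n}$. It suffices to show that $\liminf\chi\ge\sum_{n\ge0}b^{2n}$ along any sequence of dimensions on which $\chi$ is bounded.

Let $\Omega_n$ be the set of walks $\gamma=(x_0,\dots,x_n)$ from $x_0=0$ whose steps use $n$ different axes. For fixed $n$ we have $|\Omega_n|\sim(2d)^n$. By symmetry,
\[
f_n=E\Big[\langle\sigma_0\sigma_{x_n}\rangle\prod_{e\in\gamma}J_e\Big]
\]
is the same for all these walks. Bessel's inequality, applied for each endpoint, gives $\chi\ge1+\sum_{n\ge1}|\Omega_n|f_n^2$. It remains to show that $f_n/\beta^n\to1$.

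First, $E\langle\sigma_U\rangle^2\to0$ for every non-empty set $U$ of sites of $\gamma$. For $U=\{0\}$ it vanishes. Otherwise let $x_j$ be the last site of $U$. By symmetry, $x_j$ may be replaced by any of the $m=2(d-j+1)$ neighbours of $x_{j-1}$ along the axes not used in the first $j-1$ steps. If $\bar q$ is the mean overlap on these neighbours, then
\[
E\langle\sigma_U\rangle^2=\dlangle q_{U\setminus\{x_j\}}\,\bar q\drangle
\le\dlangle\bar q^{\,2}\drangle^{1/2}\le(\chi/m)^{1/2}\to0 .
\]

Now let the $n$ couplings $\beta J_e$ on $\gamma$ vary in $[-\beta,\beta]^n$. This changes each $\langle\sigma_U\rangle$ by at most $2n\beta$, which tends to zero. By the fundamental theorem of calculus, $f_n/\beta^n$ is the mean, over this cube and over the other couplings, of the mixed derivative of $\langle\sigma_0\sigma_{x_n}\rangle$ in the $n$ variables. That derivative is the joint cumulant of $\sigma_0\sigma_{x_n}$ and the $n$ products $\sigma_{x_{i-1}}\sigma_{x_i}$.

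The product of all these $n+1$ variables is $1$. The product of a non-empty proper subfamily is a $\sigma_U$ with $U\neq\emptyset$. So the cumulant equals $1$ plus a fixed polynomial, without constant term, in the $\langle\sigma_U\rangle$. Its mean tends to $1$.
\end{proof}

For $b>1$ the divergence agrees with the much more detailed results on local overlaps in~\cite{ALMP} and the work cited there. It does not imply a transition at fixed $d$.

\section{Conclusions}

The overlap RG of~\cite{PPR} has been studied without approximation, with two outcomes. 1.~Its Ansatz is false, and additional interactions cannot repair it, because the majority rule violates a positivity property of all overlap measures. 2.~A self-avoiding walk bound determines the limit of the flow in an explicit region of temperatures and Wilson loop couplings. For independent couplings this region contains all temperatures above the Bethe value, and the state there is pure and independent of non-random boundary conditions.

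In $d=4$ the rigorous bound on $T_c$ drops from about $3.8$ to $2.48$. In large dimension the range of bounded susceptibility grows from $\beta\sqrt{2d}\lesssim0.741$ to the optimal $\beta\sqrt{2d}<1$.

We have not proved the existence of a non-trivial fixed point, and we give no estimate of $\nu$. On these questions the evidence in $d=4$ remains non-rigorous.

\begin{thebibliography}{99}
\bibitem{PPR} G.~Parisi, R.~Petronzio and F.~Rosati, {\it Renormalization group approach to spin glass systems}, cond-mat/0101038.
\bibitem{Frustration} {\it Evidence for frustration universality classes in 3D spin glass models}, cond-mat/0208015.
\bibitem{APR} M.~C.~Angelini, G.~Parisi and F.~Ricci-Tersenghi, Phys. Rev. B {\bf 87}, 134201 (2013).
\bibitem{Bachtis} D.~Bachtis, {\it Overlap renormalization group transformations for disordered systems}, arXiv:2302.08459.
\bibitem{Newman} C.~M.~Newman, {\it Topics in Disordered Systems}, Birkh\"auser (1997).
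\bibitem{DSG} E.~De Santis and A.~Gandolfi, Ann. Probab. {\bf 27}, 1781 (1999).
\bibitem{FZ} J.~Fr\"ohlich and B.~Zegarlinski, Commun. Math. Phys. {\bf 110}, 121 (1987).
\bibitem{Pei} Y.~R.~Pei, {\it Towards the spin-glass transition in finite dimensions via blue percolation}, arXiv:2609.22301.
\bibitem{MMP} E.~Marinari, J.-C.~Mourrat and G.~Parisi, {\it The Edwards--Anderson model in large dimension}, arXiv:2612.39737.
\bibitem{ALMP} P.~M.~Aronow, P.~Lopatto, E.~Marinari and G.~Parisi, {\it The local overlap law for the Edwards--Anderson model in high dimension}, arXiv:2612.47098.
\bibitem{Fisher} M.~E.~Fisher, Phys. Rev. {\bf 162}, 480 (1967).
\bibitem{Thouless} D.~J.~Thouless, Phys. Rev. Lett. {\bf 56}, 1082 (1986).
\bibitem{Weitz} D.~Weitz, {\it Counting independent sets up to the tree threshold}, Proc. 38th ACM STOC, 140 (2006).
\bibitem{ABSY} A.~Adhikari, C.~Brennecke, P.~von Soosten and H.-T.~Yau, J. Stat. Phys. {\bf 183}, 35 (2021).
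\bibitem{AB} E.~Abbe and E.~Boix-Adser\`a, Ann. Appl. Probab. {\bf 30}, 1066 (2020).
\bibitem{PW} Y.~Polyanskiy and Y.~Wu, {\it Application of the information-percolation method to reconstruction problems on graphs}, Math. Stat. Learn. {\bf 2}, 1.
\bibitem{Enflo} P.~Enflo, Ark. Mat. {\bf 8}, 103 (1969).
\bibitem{Wu} L.~Wu, Ann. Probab. {\bf 34}, 1960 (2006).
\bibitem{Bolthausen} E.~Bolthausen, Ann. Probab. {\bf 10}, 1047 (1982).
\bibitem{PT} A.~P\"onitz and P.~Tittmann, Electron. J. Combin. {\bf 7}, R21 (2000).
\bibitem{Janus} M.~Baity-Jesi et al., Phys. Rev. B {\bf 88}, 224416 (2013).
\bibitem{MZ} E.~Marinari and F.~Zuliani, J. Phys. A {\bf 32}, 7447 (1999).
\end{thebibliography}

\end{document}
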